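\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sE}{\mathsf E}

\begin{document}

\title[Existence and Non-Uniqueness for a Barotropic BGK Model]{Existence for Integrable Data and Non-Uniqueness of Entropy Solutions to a BGK Model for Barotropic Gas Dynamics}
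\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{BGK-type model, barotropic gas dynamics, mild solutions, non-uniqueness, vacuum, kinetic entropy}

\begin{abstract}
We consider Bouchut's BGK model for barotropic gas dynamics in the whole range $1<\gamma\le\frac{n+2}{n}$. We prove that every non-negative integrable datum has a global mild solution, which removes the finite entropy hypothesis from the theorem of Koo and Song. We then show that uniqueness fails in the finite entropy class in every dimension $n\ge2$: there is a bounded, compactly supported datum with two distinct mild entropy solutions. The second solution comes from a chain reaction, across infinitely many scales, between lattices of cold gas which never touch in the first one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{System and Notions}
This paper concerns the Cauchy problem for the BGK model of Bouchut \cite[Section 3.1.2]{B},
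\begin{equation}\label{BGK}
\partial_tf+v\cdot\nabla_xf=\frac1\tau(M[f]-f),\qquad f|_{t=0}=f_0,
\end{equation}
with $(x,v)\in\R^n\times\R^n$ and $\tau>0$. Fix $\kappa>0$ and $\gamma\in(1,\frac{n+2}n]$, and put $d:=\frac2{\gamma-1}-n\ge0$. The Maxwellian is
\[
M[\rho,u](v):=c_2\big(c_1\rho^{\gamma-1}-|v-u|^2\big)_+^{d/2},\qquad c_1:=\frac{2\gamma\kappa}{\gamma-1},
\]
where $c_2$ is determined by $\int M[\rho,u]\dd v=\rho$. For $d=0$ the symbol $(\cdot)_+^0$ is the indicator function of $(0,\infty)$. We write $M[f]:=M[\rho_f,u_f]$, where $(\rho_f,\rho_fu_f):=\int(1,v)f\dd v$, and $u_f:=0$ if $\rho_f=0$.

The kinetic entropy is $\cH(f):=\iint H(f,v)\dd x\dd v$, with
\[
H(a,v):=\frac{|v|^2}2a+\frac{a^{1+2/d}}{2c_2^{2/d}(1+2/d)}.
\]
If $d=0$, the last term is replaced by $\infty\cdot\one_{a>c_2}$. We use the minimization principle \cite{B,KS}: if $f\ge0$ and $f+H(f,v)\in L^1(\R^n_v)$, then
\begin{equation}\label{eq:min}
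\int_{\R^n}H(M[f],v)\dd v\le\int_{\R^n}H(f,v)\dd v.
\end{equation}

\begin{definition}\label{def:mild}
A function $0\le f\in C([0,T];L^1(\R^{2n}))$ is a \textbf{mild solution} on $[0,T]$ if $\int|v|f\dd v<\infty$ for a.e.\ $(t,x)$ and
\[
f(t,x,v)=e^{-t/\tau}f_0(x-vt,v)+\frac1\tau\int_0^te^{-(t-s)/\tau}M[f](s,x-v(t-s),v)\dd s .
\]
It is a \textbf{mild entropy solution} if, in addition, $\sup_t\cH(f(t))<\infty$ and
\begin{equation}\label{eq:ent}
\cH(f(t))+\frac1\tau\int_0^t\big(\cH(f(s))-\cH(M[f](s))\big)\dd s\le\cH(f_0)\qquad\text{for all }t.
\end{equation}
A solution is \textbf{global} if this holds for every $T>0$.
\end{definition}

Global mild entropy solutions in this sense are exactly those of \cite{KS}.

\subsection{History and Review}
For the classical BGK equation, Perthame \cite{P} constructed global solutions of finite mass, energy and entropy. Perthame and Pulvirenti \cite{PP} proved uniqueness under weighted $L^\infty$ bounds and a non-vacuum condition. Lee, Park and Yun \cite{LPY} showed that solutions can leave exponentially weighted spaces instantly; this is a loss of decay rather than of uniqueness.

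For barotropic gases, the one-dimensional theory goes back to Berthelin and Bouchut \cite{BB}, and the Euler limit in several dimensions to Berthelin and Vasseur \cite{BV}. Choi and Hwang \cite{CH} obtained weak solutions of \eqref{BGK} for part of the range of $\gamma$, and Hwang \cite{Hw} obtained unique classical solutions near equilibrium. The most general existence result we know is due to Koo and Song \cite{KS}: for all $n\ge1$ and $\gamma\in(1,\frac{n+2}n]$, every $0\le f_0\in L^1$ with $\cH(f_0)<\infty$ has a global mild entropy solution. A version for mixtures, again at finite entropy, is in \cite{CCHS}. These works leave the following question open.

\begin{center}
\emph{Is a mild entropy solution determined by its initial datum?}
\end{center}

The closest result in this direction is the recent proof of non-uniqueness for the periodic hard-sphere Boltzmann equation \cite{O}. It uses finely interleaved cold beams at a sequence of shrinking scales, and it compares a dormant solution with a limit of solutions carrying a vanishing seed. Our construction shares both features, but the amplification mechanism is different. In \cite{O} it comes from binary collisions in a datum of unbounded amplitude. In \eqref{BGK} the collision frequency is constant and our datum is bounded; the instability comes from the degeneracy of $M$ at vacuum.

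\subsection{Main Results}
Throughout, $\gamma\in(1,\frac{n+2}n]$ and $\kappa,\tau>0$ are arbitrary. Our first result is that finite mass alone gives existence.

\begin{theorem}\label{thm:ex}
Let $n\ge1$. For every $0\le f_0\in L^1(\R^{2n})$, the problem \eqref{BGK} has a global mild solution, which conserves mass. If $\cH(f_0)<\infty$, it can be chosen to be a mild entropy solution.
\end{theorem}

No velocity moment is assumed, and the restriction $f_0\le c_2$ at $\gamma=\frac{n+2}n$ is not needed. Our second and principal result answers the question above in the negative.

\begin{theorem}\label{thm:nu}
Let $n\ge2$. There is a bounded, compactly supported $f_0\ge0$ with $\cH(f_0)<\infty$ for which \eqref{BGK} has two global mild entropy solutions that do not coincide on any interval $[0,T]$, $T>0$. Both are bounded on an initial time interval.

If $\gamma<\frac{n+2}n$, then moreover $f_0\in C^s(\R^{2n})$ for every $0<s<d/2$, and both solutions are compactly supported on that interval.
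\end{theorem}

\begin{remark}
The exponent $d/2$ is the regularity of the Maxwellian itself, and it tends to infinity as $\gamma\to1$. We do not settle uniqueness for $C^\infty$ data, nor in dimension $n=1$. The construction needs two directions so that beams can pass without meeting.
\end{remark}

\subsection{Strategy of Proof}
\subsubsection{Existence}
A particle of speed $|v|$ spends a time at most $2R/|v|$ in a ball of radius $R$. Hence mass controls momentum locally, as in the moment lemma of \cite{P}. Compactness of velocity averages follows from the regularity of $M$ in $v$, which free transport converts into regularity in $x$; this classical device underlies the mixture lemma of \cite{LY}. No entropy bound is used.

\subsubsection{Non-Uniqueness}
Put $\theta=\frac{\gamma-1}2$. A blob of gas of density $b$ has a Maxwellian of radius about $b^\theta$. A stream of density $\sigma\ll b$ crossing it at unit speed shifts its bulk velocity by about $\sigma/b$. Once $\sigma\gg b^{1+\theta}$, the particles that relax are thrown out of the blob, at a rate proportional to $b$ rather than to $\sigma$.

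The datum is a sequence of lattices of blobs. Lattice $k$ slides through the gaps of lattice $k+1$ at a time of order $t_k=L^{-k}$, in a direction that alternates between two axes. No two blobs ever touch, and this gives a first solution. If the gaps of lattice $k+1$ contain stray particles, however, then lattice $k$ fills its own gaps, where lattice $k-1$ passes next. A seed placed at level $\nu$ therefore reaches all coarser levels, and letting $\nu\to\infty$ gives a second solution.

The main difficulty is that we have no stability estimate, so we must exclude that the ejected particles concentrate. We show that the incoming stream is almost constant along its own path. Since the density of a blob is not constant, the ejection velocity then sweeps through a whole interval. Summing along a row gives a pointwise lower bound which does not deteriorate from one level to the next.

\subsection{Organization of the Paper}
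Section \ref{sec:est} collects estimates for mild solutions, and Section \ref{sec:ex} proves Theorem \ref{thm:ex}. Section \ref{sec:dat} constructs the datum and the first solution of Theorem \ref{thm:nu}. Section \ref{sec:amp} constructs the second solution.

\section{Estimates for the Maxwellian and the Mild Form}\label{sec:est}

Replacing $f$ by $c_1^{n/2}f(\tau t,\tau\sqrt{c_1}x,\sqrt{c_1}v)$, we may assume that $\tau=1$ and
\[
M[\rho,u](v)=\rho^{d\theta}\chi\Big(\frac{v-u}{\rho^\theta}\Big),\qquad\chi(z)=c_*(1-|z|^2)_+^{d/2},\qquad\theta=\frac1{n+d},
\]
where $\int\chi=1$. Up to a constant factor, the entropy becomes
\[
H(a,v)=\frac12\int_0^a\big(|v|^2+I(a')^2\big)\dd a',\qquad I(a):=(a/c_*)^{1/d}.
\]
For $d=0$ we read $I(a):=\infty\cdot\one_{a>c_*}$. The quantity $I$ is the internal variable of Bouchut's second model, used in a similar way in \cite[Appendix B]{KS}.

The Maxwellian $M[f]$ vanishes for $|v|>Z_f:=|u_f|+\rho_f^\theta$. Since $\chi$ has bounded variation,
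\begin{equation}\label{eq:BV}
\int_{\R^n}|M[\rho,u](v+h)-M[\rho,u](v)|\dd v\le C|h|\rho^{1-\theta}.
\end{equation}
Set $\cT_tF(x,v):=F(x-vt,v)$ and
\[
\cD[F,S](t):=e^{-t}\cT_tF+\int_0^te^{s-t}\cT_{t-s}S(s)\dd s,
\]
so that the mild form reads $f=\cD[f_0,M[f]]$. If $\Psi(a,v)\ge0$ is convex in $a$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\iint\Psi(\cD[F,S](t),v)\le e^{-t}\iint\Psi(F,v)+\int_0^te^{s-t}\iint\Psi(S(s),v)\dd s.
\end{equation}
Let $B_R$ be the ball of radius $R$ centered at $0$. Since $\int_\R|v|\one_{B_R}(x+tv)\dd t\le2R$, for every $V\ge0$ we have
\begin{equation}\label{eq:mom}
\int_0^T\!\!\int_{B_R}\!\int_{|v|\ge V}|v|\,|\cD[F,S]|\le2R\Big(\iint_{|v|\ge V}|F|+\int_0^T\!\!\iint_{|v|\ge V}|S|\Big).
\end{equation}

\begin{lemma}\label{lem:ent}
Every mild solution on $[0,T]$ with $\sup_t\cH(f(t))<\infty$ is a mild entropy solution.
\end{lemma}

\begin{proof}
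For a.e.\ $(x,v)$, the function $F(t)=f(t,x+tv,v)$ is absolutely continuous and solves $F'=G-F$, where $G(t)=M[f](t,x+tv,v)$. By convexity,
\[
\frac{\mathrm d}{\mathrm dt}H(F,v)=\partial_aH(F,v)(G-F)\le H(G,v)-H(F,v).
\]
If $d=0$, then $F,G\le c_*$, and $H$ is linear in that range. Integration gives \eqref{eq:ent}, all terms being finite by \eqref{eq:min}.
\end{proof}

The next lemma is a substitute for finite speed of propagation. We call $F$ \emph{standard} if $0\le F\le c_*$ and $F$ is supported in $\{|x|\le2,\ |v|\le2\}$.

\begin{lemma}\label{lem:tail}
For every integer $A\ge1$ there are $R\ge2$ and $C$, depending only on $A,n,d$, such that every mild entropy solution with standard datum satisfies
\[
\int_{\{Z_f(t,\cdot)>R\}}\rho_f(1+Z_f)\dd x\le Ct^A.
\]
\end{lemma}

\begin{proof}
Let $\Psi_V(a,v):=\int_0^a(|v|+I(a')-V)_+\dd a'$, which is convex in $a$. Fix $(t,x)$. The set $\{(a,v):0<a<f(v)\}$ has measure $\rho_f$, while $\{(a,v):a>0,\ |v|+I(a)\le\lambda\}$ has measure at most $C\lambda^{n+d}$. So $|v|+I(a)\ge c\rho_f^\theta$ on at least half of the first set. Hence, for some $C_1\ge1$,
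\[
\rho_fZ_f\le C_1\int\Psi_0(f,v)\dd v\le C_1V\rho_f+C_1\int\Psi_V(f,v)\dd v,
\]
and therefore
\begin{equation}\label{eq:Z}
\rho_fZ_f\one_{Z_f>2C_1V}\le2C_1\int\Psi_V(f,v)\dd v.
\end{equation}
We have $|v|+I(a)\le2Z_f$ whenever $0<a<M[f](v)$. Thus \eqref{eq:Z} gives
\[
\int\Psi_{4C_1V}(M[f],v)\dd v\le4C_1\int\Psi_V(f,v)\dd v.
\]
Put $V_j=3(4C_1)^j$ and $E_j(t)=\iint\Psi_{V_j}(f(t),v)$. Then $E_j(0)=0$, so \eqref{eq:jensen} yields $E_{j+1}(t)\le4C_1\int_0^tE_j$. Also $E_0\le\|f\|_{L^1}+\cH(f)\le C$. Hence $E_A(t)\le Ct^A$, and \eqref{eq:Z} gives the claim with $R=2C_1V_A$.
\end{proof}

\section{Proof of Theorem \ref{thm:ex}: Approximation and Convergence}\label{sec:ex}

For $\ve\ge0$ we consider the delayed equation
\begin{equation}\label{eq:delay}
f=\cD[f_0,S],\qquad S(t)=M[f(t-\ve)]\one_{t\ge\ve}.
\end{equation}
For $\ve>0$ it defines $f$ successively on $[0,\ve],[\ve,2\ve],\dots$, since \eqref{eq:mom} ensures that $M[f]$ is defined at each step. By induction, using \eqref{eq:jensen} and \eqref{eq:min},
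\begin{equation}\label{eq:apriori}
\|f(t)\|_{L^1}\le\|f_0\|_{L^1},\qquad\cH(f(t))\le\cH(f_0).
\end{equation}
For $\ve=0$, the mass $\mu$ of a mild solution solves $\mu(t)=e^{-t}\mu(0)+\int_0^te^{s-t}\mu(s)\dd s$, so it is constant.

\begin{proposition}\label{prop:comp}
Let $\ve_m\ge0$ tend to $0$, and let $0\le f_0^m\to f_0$ in $L^1$. Let $f^m\ge0$ solve \eqref{eq:delay} on $[0,T]$ with delay $\ve_m$ and datum $f_0^m$. Then a subsequence converges in $C([0,T];L^1(\R^{2n}))$ to a mild solution with datum $f_0$.
\end{proposition}

\begin{proof}
Let $S^m$ be the sources, and put $(\rho^m,j^m)=\int(1,v)f^m\dd v$. We pass to subsequences without comment.

\emph{Step 1: velocity averages.} Let $\psi\in C_c^\infty(\R^n)$. For $s<t$ and $h\in\R^n$,
\[
\int(\psi S^m)(s,x+h-(t-s)v,v)\dd v=\int(\psi S^m)\Big(s,x-(t-s)v,v+\frac h{t-s}\Big)\dd v.
\]
Use \eqref{eq:BV}, the bound $\rho^{1-\theta}\le1+\rho$, and the compact support of $\psi$. We find that a translation by $h$ in $x$ changes $\int\psi\,\cD[0,S^m](t)\dd v$ by at most
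\[
C\int_0^t\min\Big\{1,\frac{|h|}{t-s}\Big\}\dd s
\]
in $L^1(B_R)$, with $C$ independent of $m$ and $t$. The free parts $e^{-t}\cT_tf_0^m$ converge in $C([0,T];L^1)$. Moreover,
\[
\partial_t\int\psi f^m\dd v=-\nabla_x\cdot\int v\psi f^m\dd v+\int\psi(S^m-f^m)\dd v,
\]
so any fixed mollification in $x$ of $\int\psi f^m\dd v$ is bounded and Lipschitz in $(t,x)$, uniformly in $m$. By the Arzel\`a--Ascoli theorem, $\int\psi f^m\dd v$ is relatively compact in $L^1([0,T]\times B_R)$. By \eqref{eq:mom} with $V=0$, the same holds for $\psi=1$. Thus $\rho^m\to\rho$ in $L^1([0,T]\times B_R)$ for every $R$.

\emph{Step 2: no loss of mass.} By the support property of $M$,
\begin{equation}\label{eq:tight}
\int_0^T\!\!\int_{B_R}\!\int_{|v|>V}S^m\le\int_0^T\!\!\int_{B_R}\Big(\rho^m\one_{(\rho^m)^\theta>V/2}+\frac2V|j^m|\Big).
\end{equation}
By Step 1 and \eqref{eq:mom}, this tends to $0$ as $V\to\infty$, uniformly in $m$. Next,
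\[
\int_{B_{R+VT}}\rho^m(t)\ge e^{-t}\iint_{B_R\times B_V}f_0^m+\int_0^te^{s-t}\iint_{B_R\times B_V}S^m(s)\dd s.
\]
Let $m\to\infty$, then $V\to\infty$, then $R\to\infty$. The mass $\mu(t)=\int\rho(t)\dd x$ satisfies
\[
\mu(t)\ge e^{-t}\|f_0\|_{L^1}+\int_0^te^{s-t}\mu(s)\dd s\qquad\text{for a.e.\ }t,
\]
so $\mu\ge\|f_0\|_{L^1}$. Since $\|\rho^m(t)\|_{L^1}\le\|f_0^m\|_{L^1}$, it follows that $\rho^m\to\rho$ in $L^1([0,T]\times\R^n)$. Together with \eqref{eq:tight}, this gives $\sup_m\int_0^T\iint_{|v|>V}S^m\to0$ as $V\to\infty$.

\emph{Step 3: the limit.} Now \eqref{eq:mom} shows that $\int_0^T\int_{B_R}\int_{|v|>V}|v|f^m\to0$ as $V\to\infty$, uniformly in $m$. By Step 1, $j^m\to j$ locally in $L^1$. The delayed moments have the same limits, and we may assume that they converge a.e.

Put $S=M[\rho,j/\rho]$ on $\{\rho>0\}$ and $S=0$ elsewhere. Then $S^m\to S$ a.e.\ on $\{\rho>0\}\times\R^n$, and $\|S^m\|_{L^1}\to\|S\|_{L^1}$. Hence $S^m\to S$ in $L^1$, and $f^m\to f:=\cD[f_0,S]$ in $C([0,T];L^1)$. By \eqref{eq:mom}, the moments of $f$ are $(\rho,j)$, so $S=M[f]$.
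\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Apply Proposition \ref{prop:comp} to the solutions of \eqref{eq:delay} with $\ve=1/m$, using a diagonal argument in $T$. If $\cH(f_0)<\infty$, then \eqref{eq:apriori} and Fatou's lemma give $\cH(f(t))\le\cH(f_0)$, and Lemma \ref{lem:ent} applies.
\end{proof}

The same scheme gives solutions with bounded velocities when $d>0$.

\begin{lemma}\label{lem:speed}
Let $d>0$. There are $R_0\ge3$ and $T_0\in(0,1]$, depending only on $n,d$, such that every standard datum has a mild solution on $[0,T_0]$ which is bounded by $c_*R_0^d$ and vanishes for $|v|>R_0$.
\end{lemma}

\begin{proof}
Let $\varphi(v)=(R_0-|v|)^{-1}$ on $B_{R_0}$ and $\varphi=\infty$ elsewhere. All positive powers of $\varphi$ are convex. Put $q=1/\theta$, $r=\max\{2n,1/(d\theta)\}$ and $p=qr$. We show, by induction over the time steps, that the solution of \eqref{eq:delay} with $\ve>0$ satisfies
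\begin{equation}\label{eq:inv}
\int\varphi^qf(t,x,v)\dd v\le2^{-q},\qquad\iint\varphi^pf(t)\dd x\dd v\le2c_*|B_2|^2
\end{equation}
for $t\le T_0$.

Suppose that \eqref{eq:inv} holds at some time. Jensen's inequality gives $\rho\varphi(u)^q\le2^{-q}$, that is, $\rho^\theta\le(R_0-|u|)/2$. Hence $\varphi\le2\varphi(u)$ on the support of $M[f]$, and
\[
\int\varphi^pM[f]\dd v\le2^p\rho\varphi(u)^p\le2^p\int\varphi^pf\dd v.
\]
So the second bound in \eqref{eq:inv} propagates if $T_0\le2^{-p-1}$.

Next, $\varphi^qM[f]\le h(x)\one_{B_{R_0}}(v)$ with $h=2^qc_*\rho^{d\theta}\varphi(u)^q$. As $\rho$ is bounded and $rd\theta\ge1$, we have $\int h^r\dd x\le C\int\rho\varphi(u)^p\dd x\le C(R_0)$. By H\"older's inequality,
\[
\int_{B_{R_0}}h(x-sv)\dd v\le C(R_0)s^{-n/r}\le C(R_0)s^{-1/2}\qquad(0<s\le1).
\]
Thus, on the next time step,
\[
\int\varphi^qf\dd v\le c_*|B_2|(R_0-2)^{-q}+C(R_0)T_0^{1/2}.
\]
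This is at most $2^{-q}$ if we choose first $R_0$ large and then $T_0$ small. So \eqref{eq:inv} holds. It implies $f\le c_*R_0^d\one_{B_{R_0}}(v)$, and Proposition \ref{prop:comp} finishes the proof.
\end{proof}

For $d=0$ we set $R_0=3$ and $T_0=1$.

\section{Proof of Theorem \ref{thm:nu}: The Datum and the First Solution}\label{sec:dat}

From now on $n\ge2$, and the constants $c,C>0$ depend only on $n$ and $d$. Let $R$ be given by Lemma \ref{lem:tail} with $A=3n+\lceil d\rceil+2$. Set $L=2R+10$, $K=20R_0L^2$, and
\begin{gather*}
t_k=L^{-k},\qquad J_k=[t_k/3,\,2t_k/3],\qquad\ell_k=k^{-4}t_k,\qquad r_k=\ell_kt_k,\\
b_k=\ell_k^{n+d},\qquad a_k=k^{-3},\qquad N_k=\lfloor a_k/(K\ell_k)\rfloor.
\end{gather*}
A blob of level $k$ will have thermal speed about $\ell_k$, radius about $r_k$, and density about $b_k$. We only consider $k\ge k_0$, where $k_0=k_0(n,d)$ is large enough for the finitely many requirements below. In particular, $t_{k_0-1}\le T_0$.

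\subsection{A Single Blob}
If $d=0$, let $\Phi=c_*\one_{[0,1)}$. If $d>0$, let $\Phi:[0,\infty)\to[0,c_*]$ be smooth, non-increasing, and positive exactly on $[0,1)$. Define
\[
F_k(x,v)=\ell_k^d\,\Phi\Big(\frac{|x|^2}{r_k^2}+\frac{|v|^2}{\ell_k^2}\Big),\qquad P(q)=\int_{\R^n}\Phi(q+|v|^2)\dd v.
\]
The function $P$ is Lipschitz, non-increasing, and positive exactly on $[0,1)$. For $d=0$ it is a multiple of $(1-q)_+^{n/2}$.

With $\lambda_k(t)=(1+t^2/t_k^2)^{1/2}$, completing the square gives
\[
\frac{|x-vt|^2}{r_k^2}+\frac{|v|^2}{\ell_k^2}=\frac{\lambda_k(t)^2}{\ell_k^2}\Big|v-\frac{tx}{t^2+t_k^2}\Big|^2+\frac{|x|^2}{r_k^2\lambda_k(t)^2}.
\]
So the density and the bulk velocity of $\cT_tF_k$ are
\begin{equation}\label{eq:free}
b_k\lambda_k(t)^{-n}P\Big(\frac{|x|^2}{r_k^2\lambda_k(t)^2}\Big)\qquad\text{and}\qquad\frac{tx}{t^2+t_k^2}.
\end{equation}

The datum $F_k$ has a mild solution on $[0,T_0]$, bounded by $C\ell_k^d$ and supported in
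\begin{equation}\label{eq:supp}
|v|\le R_0\ell_k,\qquad|x|\le R_0\ell_k(t+t_k).
\end{equation}
For $d>0$ this follows from Lemma \ref{lem:speed}, because the equation is invariant under $f\mapsto\ell^df(t,x/\ell,v/\ell)$. For $d=0$, the function $\cT_tF_k(x,\cdot)$ is $c_*$ times the indicator of a ball. It therefore equals its own Maxwellian, and $\cT_tF_k$ is a solution.

\subsection{The Lattices}
Let $e_k$ be the first coordinate vector of $\R^n$ for odd $k$, and the second one for even $k$. Put $\xi_k=1-1/k$ if $k\equiv0,1$ and $\xi_k=-(1-1/k)$ if $k\equiv2,3\pmod4$. Define
\[
p_k(i;t)=\xi_k(t-t_k)+iK\ell_k(t+t_k).
\]
A \emph{blob of level $k$} is a triple $\alpha=(k,i,j)$ of integers with $1\le i\le N_k$ and $1\le j\le N_{k+1}$. It lies in \emph{column} $i$ and \emph{row} $j$. Its center and its \emph{shadow} move on the lines
\begin{align*}
X_\alpha(t)&=p_k(i;t)e_k+p_{k+1}(j+\tfrac12;t)e_{k+1},\\
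X_\alpha^+(t)&=p_k(i+\tfrac12;t)e_k+p_{k+1}(j+\tfrac12;t)e_{k+1},
\end{align*}
with constant velocities $w_\alpha$ and $w_\alpha^+$. Since $e_{k+2}=e_k$, the shadows of column $j$ of level $k+1$ travel exactly along row $j$ of level $k$.

Let $Y_k(t)=p_k(0;t)e_k+p_{k+1}(0;t)e_{k+1}$, with velocity $W_k$. Note that $W_k-W_{k+1}=(\xi_k-\xi_{k+2})e_k$ has length close to $2$. Let $\cO_\alpha(t)$ and $\cO_\alpha^+(t)$ be the closed balls of radius $R_0\ell_k(t+t_k)$ around $X_\alpha(t)$ and $X_\alpha^+(t)$.

\begin{lemma}\label{lem:geo}
The following hold for all $t\ge0$.
\begin{enumerate}
\item[(i)] Centers and shadows of level $k$ lie within $4a_k(t+t_k)$ of $Y_k(t)$, and their velocities lie within $4a_k$ of $W_k$. The distance between any two of them is at least $t$ times their relative speed.
\item[(ii)] If $m\ge k+2$, then $|Y_k(t)-Y_m(t)|\ge ck^{-2}(t+t_k)>10a_k(t+t_k)$.
\item[(iii)] The balls $\cO_\alpha(t)$, over all levels, are pairwise disjoint. The balls $\cO_\alpha^+(t)$ of level $k$ are pairwise disjoint, and they can meet $\cO_{\alpha'}(t)$ only if $\alpha'$ has level $k-1$.
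\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definitions.

For (ii), let $k'>k$ have the parity of $k$, and put $D_{k,k'}(t)=p_k(0;t)-p_{k'}(0;t)$. If $\xi_k\xi_{k'}>0$, then
\[
|D_{k,k'}(t)|=(|\xi_{k'}|-|\xi_k|)t+|\xi_k|t_k-|\xi_{k'}|t_{k'}\ge ck^{-2}(t+t_k).
\]
If $\xi_k\xi_{k'}<0$, then $|D_{k,k'}(t)|\ge|t-t^*|$ for some $t^*\in[0.45t_k,0.55t_k]$. In both cases $|D_{k,k'}(t)|\ge ck^{-2}(t+t_k)$ for $t\notin J_k$. The two components of $Y_k-Y_m$ are $D_{k,k'}$ and $D_{k+1,k''}$, where $\{k',k''\}=\{m,m+1\}$. We use the first for $t\notin J_k$. For $t\in J_k$ we use the second, since then $t\notin J_{k+1}$ and $t\ge\frac14(t+t_k)$.

For (iii), levels that differ by at least two are separated by (i) and (ii). In the remaining cases we compare a center or shadow of level $k$ with another one of level $k$, or with a center of level $k+1$. One coordinate then differs by at least $\frac K2\ell_{k+1}(t+t_{k+1})$. Both radii are at most $R_0\ell_k(t+t_k)\le\frac K{10}\ell_{k+1}(t+t_{k+1})$, so the balls are disjoint.
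\end{proof}

We define the datum by
\begin{equation}\label{eq:f0}
f_0(x,v)=\sum_{k\ge k_0}\ \sum_{\alpha\text{ of level }k}F_k(x-X_\alpha(0),v-w_\alpha).
\end{equation}
It is standard, and its part of level $k$ lies in $\{t_k/2\le|x|\le2t_k\}$. If $d>0$, that part has $C^s$ norm at most $C_s\ell_k^dr_k^{-s}$, which is summable in $k$ for $s<d/2$. So $f_0$ has the regularity claimed in Theorem \ref{thm:nu}.

By Galilean invariance and \eqref{eq:supp}, each term of \eqref{eq:f0} has a solution on $[0,T_0]$ with spatial support in $\cO_\alpha(t)$. These supports are disjoint, so the sum $f^{\rm I}$ of these solutions is a mild solution with datum $f_0$. It is bounded and compactly supported. By Lemma \ref{lem:ent}, it is a mild entropy solution on $[0,T_0]$.

\section{Proof of Theorem \ref{thm:nu}: The Second Solution}\label{sec:amp}

\subsection{Seeded Solutions}
For $\nu\ge k_0$ we add a \emph{seed} in the shadows of level $\nu$:
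\[
f_0^\nu=f_0+t_\nu\sum_{\beta\text{ of level }\nu}F_\nu(x-X_\beta^+(0),v-w_\beta^+).
\]
All terms have disjoint supports, so $f_0^\nu$ is standard. Also $f_0^\nu\to f_0$ in $L^1$. Let $f=f^\nu$ be any mild entropy solution on $[0,T_0]$ with this datum, and let $\rho,u$ be its density and bulk velocity. All constants below are independent of $\nu$ and of the choice of $f$.

Fix $q_1\in(\frac14,1)$ with $P(q_1)=\frac14P(\frac14)$. Fix $\delta\in(0,\frac12]$ with $10\delta\le(2^{-n}P(q_1))^\theta$. A blob $\alpha$ of level $k$ is called \emph{active} if
\begin{equation}\label{eq:active}
\int_{|v-W_k|\le1/2}f(t,x,v)\dd v\ge\sqrt k\,b_k\ell_k
\end{equation}
for a.e.\ $(t,x)$ with $t\in J_{k-1}$ and $|x-X_\alpha^+(t)|\le\delta r_k$. A column is called \emph{good} if at least half of its blobs are active. The goal of this section is the following.

\begin{proposition}\label{prop:amp}
For $k_0\le k\le\nu$, at least three quarters of the columns of level $k$ are good.
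\end{proposition}

For the induction step we fix $k<\nu$ and abbreviate
\[
\ell=\ell_k,\qquad r=r_k,\qquad b=b_k,\qquad\fm=N_kN_{k+1}br^n,\qquad\eta=e^{-\sqrt k}.
\]
The quantity $\fm$ is comparable to the mass of level $k$. We write $X\lessapprox Y$ if $X\le k^CY$. Note that $\eta$ is smaller than every negative power of $k$, and that $t_k$ is smaller than every power of $\eta$, as $k\to\infty$. Quantities of levels $k$, $k+1$ and $k+2$ are comparable up to constants.

\subsection{Decomposition near Level $k$}
Let $f^\flat=e^{-t}\cT_tf_0\le f$, with density $\rho^\flat$ and bulk velocity $u^\flat$. Put
\[
\cR=\{(t,x):t\in J_k,\ |x-Y_k(t)|\le5a_k(t+t_k)\}.
\]
In the next lemma, $g_1$ consists of particles emitted by level $k$, and $g_2$ is the stream coming from level $k+1$.

\begin{lemma}\label{lem:dec}
On $\cR\times\R^n$ we can write $f=f^\flat+g_1+g_2+g_3$, with $g_1,g_2\ge0$, so that the following hold.
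\begin{enumerate}
\item[(a)] $\int_\cR\int(g_1+g_2)\le Ct_k^2\fm$ and $\int_\cR\int(1+|v|)|g_3|\lessapprox\eta t_k^2\fm$.
\item[(b)] If $g_1(t,x,v)\ne0$ and $|x-X_\alpha(t)|\le r/\eta$ with $\alpha$ of level $k$, then $|v-w_\alpha|\le C\ell/\eta$. If $g_2(t,x,v)\ne0$ and $|x-X_\beta^+(t)|\le r$ with $\beta$ of level $k+1$, then $|v-w_\beta^+|\le C\ell/\eta$.
\item[(c)] The density $\sigma=\int g_2\dd v$ satisfies
\[
\Big|\frac{\mathrm d}{\mathrm dt}\sigma(t,X_\beta^+(t)+z)\Big|\le\eta^{-C}b
\]
for $\beta$ of level $k+1$, $|z|\le r_{k+1}$ and $t\in J_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: localization.} Consider the cone
\[
\Omega=\{(t,x):0\le t\le t_k,\ |x|+Rt\le(R+3)t_k\},
\]
with time slices $\Omega_t$. It contains $\cR$, and it contains the balls $\cO_\beta(t)$ of all levels $m\ge k$ for $t\le t_k$. Since $(R+3)t_k<t_{k-1}/2$, its base meets no coarser level. The masses of the levels decay geometrically, so the initial mass in $\Omega_0$ is at most $C\fm$.

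Let $\cB=\{(t,x):Z_f>R\}$. Since $t_k^{3n+d-2}\lessapprox\fm$, Lemma \ref{lem:tail} gives
\begin{equation}\label{eq:bad}
\int_{\cB_t}\rho(1+Z_f)\dd x\le t_k^2\fm\qquad(t\le t_k).
\end{equation}
The initial particles, and those emitted by $M[f]$ outside $\cB$, have speed at most $R$. They cannot enter $\Omega$ from outside. Hence $\mu(t)=\int_{\Omega_t}\rho$ obeys
\[
\mu(t)\le e^{-t}\mu(0)+\int_0^te^{s-t}\big(\mu(s)+t_k^2\fm\big)\dd s,
\]
and so $\mu\le C\fm$. The seed has mass at most $Ct_k\fm$. The mild form now shows that $g:=f-f^\flat\ge0$ satisfies
\begin{equation}\label{eq:g}
\int_{\Omega_t}\int(1+|v|)g\dd v\dd x\le Ct_k\fm.
\end{equation}

\emph{Step 2: most of the emission is close to a blob in phase space.} For $m\ge k$, let $\cE_m$ be the set of $(s,y)$ with $s\le t_k$ such that, for some $\beta$ of level $m$,
\[
y\in\cO_\beta(s)\qquad\text{and}\qquad|u-w_\beta|+\rho^\theta\le\ell/\eta.
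\]
In $\cO_\beta(s)$, the velocities of $f^\flat$ lie within $\ell$ of $w_\beta$, and $\rho^\flat\le Cb$. Outside $\cB$ we have $\rho^\theta\le R$. Distinguishing the cases $\rho\le2\rho^\flat$ and $\rho\le2\int g\dd v$, we obtain
\[
\rho\big(|u-w_\beta|+\rho^\theta\big)\le C\ell\rho^\flat+C\int(1+|v|)g\dd v
\]
at points of $\cO_\beta(s)$ outside $\cB$. By \eqref{eq:g}, the right-hand side has integral at most $Ct_k^2\fm$ over $\Omega$. Outside all the balls we have $\rho=\int g\dd v$. Chebyshev's inequality, \eqref{eq:bad} and \eqref{eq:g} therefore give
\begin{equation}\label{eq:rest}
\int_{\Omega\setminus\bigcup_m\cE_m}\rho\dd y\dd s\le C\Big(1+\frac\eta\ell\Big)t_k^2\fm\lessapprox\eta t_k\fm.
\end{equation}

A particle emitted from $\cE_m$ in the blob $\beta$ stays within $Cr/\eta$ of $X_\beta(t)$ up to time $t_k$. By Lemma \ref{lem:geo}(i)--(ii), it does not reach $\cR$ if $m\ge k+2$. Neither does the seed if $\nu\ge k+2$.

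\emph{Step 3: definition of the three terms.} Put $g_1=\cD[0,M[f]\one_{\cE_k}]$. Let $\widetilde M$ be the convolution in $v$ of $M[f]\one_{\cE_{k+1}}$ with a standard mollifier of radius $\eta\ell$. Let $\zeta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Define
\[
g_2(t)=\int_0^te^{s-t}\zeta\Big(\frac{t-s}{\eta t_k}\Big)\cT_{t-s}\widetilde M(s)\dd s+\one_{\nu=k+1}\,e^{-t}\cT_t(f_0^\nu-f_0),
\]
and $g_3=g-g_1-g_2$. The first bound in (a) follows from $\mu\le C\fm$.

The cutoff $\zeta$ removes a mass of at most $C\eta t_k\fm$. By \eqref{eq:BV}, the mollification changes the source in $L^1$ by at most
\[
C\eta\ell\int_{\cE_{k+1}}\rho^{1-\theta}\le C\eta\int_{\cE_{k+1}}(\rho+b)\le C\eta t_k\fm,
\]
where we used $\ell=b^\theta$. These two errors have bounded velocities. The rest of $g_3$ on $\cR$ is controlled by \eqref{eq:bad} and \eqref{eq:rest}. Integrating over $t\in J_k$ proves (a).

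For (b), let $(t,x,v)$ lie in the support of $g_1$ or $g_2$. There is a center or shadow, of level $k$ or $k+1$ respectively, whose position is within $Cr/\eta$ of $x$ and whose velocity is within $2\ell/\eta$ of $v$. The last statement of Lemma \ref{lem:geo}(i), with $t\ge t_k/3$, gives (b).

\emph{Step 4: proof of (c).} By \eqref{eq:free} and Lemma \ref{lem:geo}(iii), the seed contributes at most $Cb$ to the derivative. The other part of $\sigma(t,x)$ is
\[
\iint e^{s-t}\zeta\Big(\frac{t-s}{\eta t_k}\Big)(t-s)^{-n}\widetilde M(s,y,v)\dd y\dd s,\qquad v=\frac{x-y}{t-s}.
\]
Take $x=X_\beta^+(t)+z$. As in (b), only $|v-w_\beta^+|\le C\ell/\eta$ contributes. So $(s,y)$ ranges over a set of measure at most $t_k(Cr/\eta)^n$. On this set,
\[
t-s\ge\eta t_k,\qquad\Big|\frac{\mathrm dv}{\mathrm dt}\Big|=\frac{|w_\beta^+-v|}{t-s}\le\frac{C\ell}{\eta^2t_k}.
\]
Moreover $\rho\le\eta^{-1/\theta}b$ on $\cE_{k+1}$, so $\widetilde M+\ell|\nabla_v\widetilde M|\le\eta^{-C}b\ell^{-n}$. The $t$-derivative of the integrand is thus at most $\eta^{-C}b\ell^{-n}t_k^{-n-1}$. Since $r=\ell t_k$, this proves (c).
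\end{proof}

We collect the errors in the function
\[
\sE:=\int(1+|v|)|g_3|\dd v+\frac\ell\eta\int(g_1+g_2)\dd v.
\]
By Lemma \ref{lem:dec}(a), $\int_\cR\sE\lessapprox\eta t_k^2\fm$.

\subsection{Passage of a Shadow along a Row}
A \emph{pair} consists of blobs $\alpha=(k,i,j)$ and $\beta=(k+1,j,l)$ with the same index $j$. For a pair,
\[
X_\beta^+(s)-X_\alpha(s)=V(s-s_{\alpha\beta})e_k,\qquad\tfrac32\le|V|\le\tfrac52,\qquad s_{\alpha\beta}\in[0.4t_k,0.6t_k],
\]
where $Ve_k=w_\beta^+-w_\alpha$. Put $U=\eta^{-1/10}$ and
\[
Q_{\alpha\beta}=\{(s,X_\beta^+(s)+z):|s-s_{\alpha\beta}|\le U^2r,\ |z|\le\delta r_{k+1}\}\subset\cR.
\]
These tubes are disjoint for different $\beta$, by Lemma \ref{lem:geo}(iii). For fixed $\beta$, the times $s_{\alpha\beta}$ are at least $cr$ apart. Hence each point lies in at most $CU^2$ tubes. We call the pair \emph{clean} if
\[
U^2<i<N_k-U^2,\qquad\int_{Q_{\alpha\beta}}\sE\le\eta^{1/2}b\ell r^{n+1},\qquad\int_{Q_{\alpha\beta}}\sigma\le Ub\ell\,|Q_{\alpha\beta}|.
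\]
There are $N_kN_{k+1}N_{k+2}$ pairs, and
\[
t_k^2\fm\lessapprox N_kN_{k+1}N_{k+2}\,b\ell r^{n+1},\qquad|Q_{\alpha\beta}|\ge cU^2r^{n+1}.
\]
By Lemma \ref{lem:dec}(a) and Chebyshev's inequality, the proportion $\ve_k$ of pairs that are not clean satisfies
\begin{equation}\label{eq:clean}
\ve_k\lessapprox U^2/N_k+U^2\eta^{1/2}+U^{-1}.
\end{equation}
Hence $\ve_k\le1/64$ if $k_0$ is large.

\begin{lemma}\label{lem:pair}
Let $(\alpha,\beta)$ be clean and let $\beta$ be active. Let $t\in J_{k-1}$ and $|x-X_\alpha^+(t)|\le\delta r$, and write $v=\frac{x-y}{t-s}$. Then
\[
\int_{Q_{\alpha\beta}}M[f](s,y,v)\,\one_{|v-W_k|\le1/2}\dd y\dd s\ge c\,\ell^dr^{n+1}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the stream is almost constant on lines.} Foliate $Q_{\alpha\beta}$ by the lines $y(s)=X_\beta^+(s)+z$, with $s$ in $\Sigma:=\{|s-s_{\alpha\beta}|\le U^2r\}$. Denote the mean of $\sigma$ on such a line by $\Theta b\ell$. By Chebyshev's inequality, for a set of $z$ of measure at least $cr^n$ we have
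\[
\Theta\le4U,\qquad\int_\Sigma\sE(s,y(s))\dd s\le C\eta^{1/2}b\ell r.
\]
Fix such a $z$, outside a null set. It suffices to show that the integral along this line is at least $c\ell^dr$.

Call $s\in\Sigma$ \emph{regular} if $\sE(s,y(s))\le\eta^{1/4}b\ell$. The other times have measure at most $C\eta^{1/4}r$. By Lemma \ref{lem:dec}(c), on the whole line,
\begin{equation}\label{eq:frozen}
|\sigma-\Theta b\ell|\le\eta^{-C}bU^2r\le\eta b\ell.
\end{equation}
On the line, $f^\flat$ and $g_1$ have velocities close to $W_k$, by Lemmas \ref{lem:geo}(iii) and \ref{lem:dec}(b). They therefore vanish at velocities within $1/2$ of $W_{k+1}$. As $\beta$ is active, $\sigma+\sE\ge c\sqrt k\,b\ell$ a.e.\ on the line. Evaluating at a regular time, we get
\begin{equation}\label{eq:Theta}
c\sqrt k\le\Theta\le4U.
\end{equation}

\emph{Step 2: the bulk velocity inside a blob.} Let $\alpha'=(k,i',j)$ with $|i'-i|\le C\Theta$. This blob exists because the pair is clean. The vector $X_\beta^+-X_{\alpha'}$ is parallel to $e_k$, so the part of $y(s)-X_{\alpha'}(s)$ orthogonal to $e_k$ has length at most $\delta r$. Put
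\[
q(s)=\frac{|y(s)-X_{\alpha'}(s)|^2}{r^2\lambda_k(s)^2}.
\]
Let $\Sigma_{i'}$ be the time interval which starts when $(y(s)-X_{\alpha'}(s))\cdot e_k=0$ and ends when $q$ first reaches $q_1$. At its left end, $q\le\frac14$. It has length comparable to $r$, and it lies within $CUr$ of $s_{\alpha\beta}$, so $\Sigma_{i'}\subset\Sigma$. These intervals are disjoint for different $i'$. On $\Sigma_{i'}$, formula \eqref{eq:free} gives
\begin{equation}\label{eq:flat}
\rho^\flat=e^{-s}\lambda_k(s)^{-n}P(q)\,b,\qquad u^\flat=w_{\alpha'}+\frac s{s^2+t_k^2}(y-X_{\alpha'}(s)).
\end{equation}
In particular, $(\rho^\flat)^\theta\ge10\delta\ell$ and $|u^\flat-w_\alpha|\le CU\ell$.

By Lemma \ref{lem:dec}(b) and the definition of $\sE$, we have $0\le\rho-\rho^\flat\le\eta\sE/\ell$ and
\[
\rho(u-u^\flat)=\int(v'-u^\flat)(g_1+g_2+g_3)(v')\dd v'=V\sigma e_k+O(\sE).
\]
Combining this with \eqref{eq:frozen} and \eqref{eq:Theta}, we find at a.e.\ regular time in $\Sigma_{i'}$ that
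\begin{equation}\label{eq:u}
u=\bar u+O(\eta^{1/4}\ell),\qquad\bar u:=u^\flat+V\Theta\ell\frac b{\rho^\flat}e_k.
\end{equation}

\emph{Step 3: the emitted particles reach $x$.} Let $v(s)=\frac{x-y(s)}{t-s}$, and note that $t-s\ge t_k$. From \eqref{eq:flat} and the identity $X_\alpha^+(t)-X_{\alpha'}(t)=(i+\frac12-i')K\ell(t+t_k)e_k$, we obtain
\begin{align*}
v-\bar u={}&\ell\Big[(i+\tfrac12-i')K\frac{t+t_k}{t-s}-V\Theta\frac b{\rho^\flat}\Big]e_k\\
&+\frac{x-X_\alpha^+(t)}{t-s}-\Big(\frac1{t-s}+\frac s{s^2+t_k^2}\Big)(y-X_{\alpha'}(s)).
\end{align*}
The second line is $O(\ell)$, and its part orthogonal to $e_k$ has length at most $3\delta\ell$. Define $\Delta(s)=(v-\bar u)\cdot e_k/\ell$. Since $P$ is Lipschitz, $\Delta$ is Lipschitz on $\Sigma_{i'}$ with constant $C\Theta/r$.

Put
\[
\Lambda=\frac{\lambda_k(s_{\alpha\beta})^n}{P(1/4)},\qquad K'=K\frac{t+t_k}{t-s_{\alpha\beta}}.
\]
Both lie between two positive constants. By \eqref{eq:flat} and the choice of $q_1$, the ratio $b/\rho^\flat$ is at most $1.1\Lambda$ at the left end of $\Sigma_{i'}$, and at least $3.9\Lambda$ at the right end. Now consider the integers $i'$ such that
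\[
2\le\frac{(i+\frac12-i')K'}{V\Theta\Lambda}\le3.
\]
By \eqref{eq:Theta}, $\Theta$ is large, so there are at least $c\Theta$ of them. They all satisfy $|i'-i|\le C\Theta$. For each of them, $\Delta/(V\Theta\Lambda)$ exceeds $\frac12$ at the left end of $\Sigma_{i'}$ and is below $-\frac12$ at the right end. So $\Delta$ vanishes in between, and $|\Delta|\le\delta$ on a subset of $\Sigma_{i'}$ of measure at least $cr/\Theta$.

Summing over $i'$ gives a set of times of measure at least $cr$. At least half of it consists of regular times. At those times, \eqref{eq:u} yields
\[
|v-u|\le4\delta\ell+O(\eta^{1/4}\ell)\le5\delta\ell\le\tfrac12\rho^\theta.
\]
Hence $M[f](s,y(s),v)\ge c\rho^{d\theta}\ge c\ell^d$. Also $|v-W_k|\le4a_k+CU\ell\le\frac12$. This proves the lemma.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{prop:amp}]
We argue by downward induction on $k$. At level $\nu$, formula \eqref{eq:free} shows that the freely transported seed contributes at least $ct_\nu b_\nu=c\nu^4b_\nu\ell_\nu$ to the left-hand side of \eqref{eq:active}. So all blobs of level $\nu$ are active.

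Assume the claim at level $k+1$. Call $\alpha=(k,i,j)$ \emph{spoiled} if more than a quarter of its $N_{k+2}$ pairs are not clean. Suppose that $\alpha$ is not spoiled and that column $j$ of level $k+1$ is good. Then at least $N_{k+2}/4$ active blobs $\beta$ form a clean pair with $\alpha$. Their tubes $Q_{\alpha\beta}$ are disjoint. For a.e.\ $(t,x)$ as in \eqref{eq:active}, the mild form and Lemma \ref{lem:pair} give
\begin{align*}
\int_{|v-W_k|\le1/2}f(t,x,v)\dd v
&\ge\sum_\beta\int_{Q_{\alpha\beta}}\frac{e^{s-t}}{(t-s)^n}\big(M[f]\one_{|v-W_k|\le1/2}\big)\Big(s,y,\frac{x-y}{t-s}\Big)\dd y\dd s\\
&\ge cN_{k+2}\,t_k^{-n}\ell^dr^{n+1}\ge c\,b\,a_kt_k=c\,k\,b\ell.
\end{align*}
This exceeds $\sqrt k\,b\ell$, so $\alpha$ is active.

The proportion of spoiled blobs of level $k$ is at most $4\ve_k\le1/16$, by \eqref{eq:clean}. Hence, in at least three quarters of the columns of level $k$, at most a quarter of the blobs are spoiled. In such a column, at least three quarters of the row indices $j$ correspond to good columns of level $k+1$. So at least half of its blobs are active, and the column is good.
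\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nu}]
If $d=0$, take $f^\nu$ from Theorem \ref{thm:ex}; then $f^\nu\le c_*$. If $d>0$, take $f^\nu$ from Lemma \ref{lem:speed}; these solutions are uniformly bounded, have a common compact support, and are mild entropy solutions by Lemma \ref{lem:ent}.

By Proposition \ref{prop:comp}, a subsequence converges in $C([0,T_0];L^1)$ to a mild solution $f^{\rm II}$ with datum $f_0$. It inherits these bounds. Its entropy is bounded by Fatou's lemma, so it is a mild entropy solution by Lemma \ref{lem:ent}.

For $k\ge k_0$, let $\mathcal A_k$ be the set of $(t,x,v)$ such that $t\in J_{k-1}$, $|v-W_k|\le\frac12$, and $|x-X_\alpha^+(t)|\le\delta r_k$ for some $\alpha$ of level $k$. By Proposition \ref{prop:amp}, $\int_{\mathcal A_k}f^\nu$ has a positive lower bound independent of $\nu\ge k$. Hence $\int_{\mathcal A_k}f^{\rm II}>0$.

On the other hand, $f^{\rm I}=0$ on $\mathcal A_k$. Indeed, by Lemma \ref{lem:geo}(iii) only blobs of level $k-1$ visit these positions, and their velocities are at distance more than $1$ from $W_k$. Since $t_{k-1}\to0$, the two solutions differ on every interval $[0,T]$.

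Finally, we continue both solutions beyond $T_0$ by Theorem \ref{thm:ex}. By Lemma \ref{lem:ent}, the continuations are global mild entropy solutions.
\end{proof}

\end{document}
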